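\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\In}{\mathit{In}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ptitle}[1]{\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\title{A Tight Approximation for Bichromatic Min-Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A natural way to measure how far apart two vertices of a digraph are is their
min-distance, the smaller of the two one-way distances. In the Bichromatic
Min-Diameter (BMD) problem, every vertex of a weighted digraph with $n$ vertices
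and $m$ edges is red or blue, and we seek the red--blue pair with the largest
min-distance. Berger, Kaufmann and Vassilevska Williams (ESA 2023) proved that,
under the Strong Exponential Time Hypothesis, no constant ratio below $3$ is
attainable in truly subquadratic time. They left open whether $3$ is attainable.
To our knowledge, no constant ratio was known for general digraphs.

We give a combinatorial Las Vegas $3$-approximation that runs in
$\tilde\bigO(mn^{2/3})$ time for polynomially bounded integer weights, so $3$ is
the right ratio. The algorithm adapts an idea from asymmetric max-min
diversification: after clustering by the larger of the two one-way distances,
what remains of the instance behaves like an ordered set.
\end{abstract}

\section{Introduction}

Finding two vertices that are as far apart as possible is a basic task in network
analysis. Under the Strong Exponential Time Hypothesis (SETH) it cannot be solved
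exactly in \emph{truly subquadratic} time, meaning $\bigO(m^{2-\delta})$ for a
constant $\delta>0$~\cite{RV}. Much research has therefore gone into finding the
best approximation ratio available in such time, for each notion of
distance~\cite{AVW,BRSVW,DVVW}.

In a digraph with shortest-path distance $d$, two symmetric notions are
\[
\dmin(x,y)=\min\{d(x,y),d(y,x)\},\qquad \dmax(x,y)=\max\{d(x,y),d(y,x)\}.
\]
The first is appropriate when either party may travel to the other~\cite{AVW}.
Often only pairs from two different groups matter, such as clients and providers.
This leads to the Bichromatic Min-Diameter (BMD) problem of Berger, Kaufmann and
Vassilevska Williams~\cite{BKV}. Every vertex is red or blue, and the quantity of
interest is
\[
\Delta=\max\{\dmin(a,b)\mid a\text{ red},\ b\text{ blue}\}.
\]

Two things make BMD difficult. First, $\dmin$ violates the triangle inequality. In
an undirected graph, searching from one red vertex $\alpha$ and one blue vertex
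$\beta$ gives a $3$-approximation, since any red $a$ and blue $b$ are joined by a
walk through $\beta$ and $\alpha$~\cite{BRSVW}. Now take the digraph with unit
edges $\alpha\beta$, $\alpha b$ and $a\beta$. Every red--blue pair seen by the two
searches has min-distance $1$, and yet $\Delta=\infty$.

Secondly, algorithms for the uncolored problem use the fact that every two
vertices are within the optimum of each other in some direction. In BMD, nothing
of the kind holds for two vertices of the same color.

Berger et al.\ proved a lower bound of $3$ on the ratio. They asked whether the
$\tilde\bigO(m\sqrt n)$-time $3$-approximation for the uncolored
problem~\cite{D19} extends to BMD, as this would make their bound tight.

\ptitle{Results and techniques}
We show that the bound is tight.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a BMD instance with edge weights in
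$\{0,\ldots,W\}$, always returns a red--blue pair with min-distance at least
$\Delta/3$. Its expected running time is $\bigO(mn^{2/3}\log^2 n\,\log(nW))$.
\end{theorem}

For polynomially bounded weights this is $\tilde\bigO(m^{5/3})$ time. Hence, under
SETH, the best ratio for weighted BMD in truly subquadratic time is exactly $3$.
We do not reach the running time $\tilde\bigO(m\sqrt n)$ of the uncolored
algorithm.

Our starting point is the ball-and-antichain method of Kumpulainen, Adriaens and
Tatti~\cite{KAT} for selecting points with large pairwise $\dmin$. They first
cluster the points by $\dmax$. This costs only an additive term in $\dmin$, and it
destroys the short cycles that prevent the instance from behaving like a partial
order.

We use the clustering for the same two purposes. We sample pivots and rank each
vertex by the number of oppositely colored pivots that precede it. Within a color,
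moving up in rank is always cheap. So if a vertex and a pivot are also joined by a
short path going down in rank, they are close in $\dmax$, and the vertex can be
replaced by the pivot. Short paths between the remaining vertices are then
confined to regions that we can afford to search.

\ptitle{Roadmap}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim}
reduces BMD to a threshold test. Section~\ref{sec:sym} treats almost symmetric
instances. Section~\ref{sec:method} presents the main algorithm, and
Section~\ref{sec:concl} lists what remains open.

\section{Related Work}\label{sec:related}

\ptitle{BMD}
The closest work is by Berger et al.~\cite{BKV}. Besides the lower bound of $3$
for weighted digraphs, they proved lower bounds of $5/2$ for unweighted digraphs
and $2$ for DAGs. For DAGs they compute, in $\tilde\bigO(m^{4/3}n^{1/3})$ time, an
estimate between $\Delta$ and $2\Delta+M$, where $M$ is the largest weight of a
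red--blue edge. For general digraphs they decide in linear time whether $\Delta$
is finite. Dalirrooyfard et al.~\cite{DVVW} studied bichromatic diameter under the
ordinary distance. Like these works, we make use of the edge at which a path
changes color.

\ptitle{Uncolored min-distance problems}
Abboud et al.~\cite{AVW} introduced min-diameter and gave a $2$-approximation for
DAGs. Dalirrooyfard et al.~\cite{D19} obtained the first constant ratios for
general digraphs. We borrow their device of orienting a pair by its shorter
direction; they too merge mutually close vertices to obtain a DAG-like structure.
Chechik and Zhang~\cite{CZ} reached ratio $4$ in near-linear time, and
Kirkpatrick~\cite{K26} has made further progress in that regime. The lists of
Lemma~\ref{lem:lists} are a variant of the bunches of Thorup and Zwick~\cite{TZ}
and of the truncated neighborhoods used for DAGs in~\cite{DK,BKV}.

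\ptitle{Diversification}
Kumpulainen et al.~\cite{KAT} approximate the problem of choosing $k$ points that
maximize the smallest pairwise $\dmin$ within a factor of $6k$. Their points are
uncolored and the distance matrix is part of the input. In BMD we choose only two
points, and the difficulty is that we have no time to compute this matrix.

\section{Notation and Preliminaries}\label{sec:prelim}

\ptitle{Graphs}
Let $G=(V,E)$ be a digraph with $n$ vertices, $m$ edges and weights in
$\{0,\ldots,W\}$, where $W\ge1$. We set $d(x,y)=\infty$ if $y$ is unreachable from
$x$. The degree $\deg(v)$ counts both incoming and outgoing edges.

\begin{prob}[BMD]
Given $G$ and a partition of $V$ into nonempty red and blue sets, find a red--blue
pair with the largest min-distance.
\end{prob}

If $G$ is not weakly connected, some red--blue pair lies in different components
and is optimal. We thus assume that $G$ is weakly connected, so $m\ge n-1$, and
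that $n\ge4$. The following result is needed only for the claim of tightness.

\begin{prop}[Berger et al.~\cite{BKV}]\label{prop:hard}
Under SETH, for all constants $\epsilon,\delta>0$, no $\bigO(m^{2-\delta})$-time
algorithm approximates $\Delta$ within a factor of $3-\epsilon$ in digraphs with
$\bigO(\log n)$-bit integer weights.
\end{prop}

\ptitle{Threshold tests}
Fix an integer $D\ge0$. A red--blue pair is \emph{far} if its min-distance exceeds
$D$, and \emph{safe} if its min-distance is at most $3D$. A \emph{test} either
returns a far pair or accepts, and it may accept only if all red--blue pairs are
safe. Theorem~\ref{thm:main} will follow by binary search on $D$.

\ptitle{Orientation and probes}
For $x$ and $y$ of different colors, we say that $x$ \emph{precedes} $y$, written
$x\prec y$, if $d(x,y)<d(y,x)$, or if the two distances are equal and $x$ is red.
Exactly one of $x\prec y$ and $y\prec x$ holds. The relation need not be acyclic.

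To \emph{probe} $x$ is to run Dijkstra's algorithm from and to $x$, in
$\bigO(m\log n)$ time. If $x$ belongs to a far pair, the whole test stops and
returns that pair. So, as long as the test is running,
\begin{equation}\label{eq:probe}
x\prec y\text{ and one of $x,y$ has been probed}\quad\Longrightarrow\quad d(x,y)\le D.
\end{equation}

\section{Almost symmetric instances}\label{sec:sym}

Following~\cite{KAT}, call $G$ \emph{$\epsilon$-symmetric} if
$\dmax(x,y)\le(1+\epsilon)\dmin(x,y)$ for all $x,y$. On such instances the
undirected algorithm still performs well.

\begin{theorem}\label{thm:sym}
Let $G$ be $\epsilon$-symmetric, and let $\alpha$ be red and $\beta$ blue. The best
red--blue pair that contains $\alpha$ or $\beta$ has min-distance at least
$\Delta/(3+\epsilon)$.
\end{theorem}

The proof, in the Appendix, pays for one of three hops pointing the wrong way. In
general such a hop may have infinite length. We will therefore use many pivots,
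and search directly for the pairs that they do not join by consistently directed
hops.

\section{Ball-and-rank method}\label{sec:method}

Section~\ref{sec:ranks} shows that all pairs are safe except those in a collection
of \emph{cells} with little overlap. Section~\ref{sec:clust} clusters the vertices
by $\dmax$, which lets us search each cell locally. This suffices for cells with a
small side. Section~\ref{sec:full} handles the other cells, and
Section~\ref{sec:alg} assembles the test.

\subsection{First approach based on ranks}\label{sec:ranks}

\ptitle{Sampling step}
Put $k=n^{1/3}$ and $s=mk/n$. Give each vertex the mass $\mu(v)=\deg(v)+m/n$, so
that $\mu(V)=3m$. A set $S$ is \emph{small} if $\mu(S)<s$. A small set has fewer
than $k$ vertices and fewer than $s$ incident edges.

Each vertex $v$ becomes a \emph{pivot} independently with probability
$\min\{1,6\mu(v)\ln n/s\}$. Let $P$ be the set of pivots. We probe all of them,
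and define
\[
\In(x)=\{w\in P\mid w\prec x\},\qquad r(x)=|\In(x)|.
\]
We call $r(x)$ the \emph{rank} of $x$. It depends only on the pivots whose color
differs from that of $x$.

\begin{lemma}\label{lem:rank}
Let $x$ and $y$ have the same color. If $\In(y)\not\subseteq\In(x)$, and in
particular if $r(x)<r(y)$, then $d(x,y)\le2D$.
\end{lemma}
\begin{proof}
A pivot $w\in\In(y)\setminus\In(x)$ satisfies $x\prec w\prec y$.
Apply~\eqref{eq:probe} twice.
\end{proof}

A \emph{slice} is a set of the form
$\{x\in T\mid x\text{ has color }c,\ i\le r(x)\le j\}$, where $T$ is $V$ or, for
some $v\in V$, one of
\[
\{x\mid d(x,v)\le D\},\quad\{x\mid d(v,x)\le D\},\quad
\{x\mid x\prec v\},\quad\{x\mid v\prec x\}.
\]
The sample is \emph{good} if $|P|\le54n^{2/3}\ln n$ and every slice without a
pivot is small.

\begin{lemma}\label{lem:good}
The sample is good with probability at least $1/2$.
\end{lemma}

The proof is in the Appendix. Goodness affects only the running time of the test,
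never its correctness.

\ptitle{Windows and cells}
Let $\lo(x)$ be the number of pivots of the \emph{same} color as $x$ with rank
less than $r(x)$, and let $\hi(x)$ be the number of those with rank at most
$r(x)$. The \emph{window} of $x$ is
\[
N(x)=\{y\mid y\text{ has the other color},\ \lo(x)\le r(y)\le\hi(x)\}.
\]

\begin{lemma}\label{lem:window}
If $x$ and $y$ have different colors and $y\notin N(x)$, then the pair is safe.
\end{lemma}
\begin{proof}
If $r(y)<\lo(x)$, then some pivot $w$ of the color of $x$ has $r(w)<r(x)$ and
$w\notin\In(y)$. Thus $d(y,w)\le D$, and $d(w,x)\le2D$ by Lemma~\ref{lem:rank}.
If $r(y)>\hi(x)$, then some $w\in\In(y)$ has $r(w)>r(x)$. Thus $d(x,w)\le2D$ and
$d(w,y)\le D$.
\end{proof}

A \emph{block} is a maximal nonempty set of vertices with the same color and the
same values of $\lo$ and $\hi$. The vertices of a block $X$ share a window $N(X)$.
There are two kinds of blocks, and $\bigO(|P|+1)$ blocks in total.
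\begin{itemize}
\item If $\lo<\hi$, the block is \emph{full}. It consists of all vertices of its
color with one particular rank, and it contains a pivot.
\item If $\lo=\hi$, the block is a \emph{gap}. It consists of all vertices of its
color in an interval of ranks, and it contains no pivot. For a good sample it is
small.
\end{itemize}
A \emph{cell} is a pair $\{X,Y\}$ of blocks of different colors such that both
$X\cap N(Y)$ and $Y\cap N(X)$ are nonempty.

\begin{prop}\label{prop:cells}
Every vertex lies in the windows of at most three blocks, and every block belongs
to at most three cells.
\end{prop}
\begin{proof}
Fix a color. The intervals $[\lo,\hi]$ of its full blocks have positive length and
disjoint interiors. The intervals of its gaps are distinct single points. So an
integer lies in at most three intervals, which is the first claim.

If $X$ is full, all its vertices have the same rank, so $X$ meets $N(Y)$ for at
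most three blocks $Y$. If $X$ is a gap, all vertices of $N(X)$ have the same rank,
so $N(X)$ meets at most one block.
\end{proof}

\subsection{Refined approach: clustering and local search}\label{sec:clust}

Ranks alone do not give a fast algorithm. The gaps may together contain most of
the vertices, so we cannot probe all their members. We need to know where a short
path can go.

\ptitle{Clustering step}
A vertex $x$ is \emph{covered} if $\dmax(x,w)\le2D$ for some pivot $w$ of its own
color. Otherwise it is \emph{free}. If $x$ is covered by $w$ and $y$ has the other
color, then
\[
\dmin(x,y)\le\dmax(x,w)+\dmin(w,y)\le3D.
\]
For a cell $\{X,Y\}$, let $X^\circ$ and $Y^\circ$ be the sets of free vertices in
$X\cap N(Y)$ and in $Y\cap N(X)$, respectively. Together with
Lemma~\ref{lem:window}, we obtain the following.

\begin{corollary}\label{cor:cells}
A red--blue pair that is not safe has one vertex in $X^\circ$ and the other in
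$Y^\circ$, for some cell $\{X,Y\}$.
\end{corollary}

The clustering also rules out short paths that run against the ranks.

\begin{lemma}\label{lem:free}
Let $x$ be free, and let $w$ be a pivot of the same color.
\begin{enumerate}
\item[(a)] If $r(w)<r(x)$, then $d(x,w)>2D$.
\item[(b)] If $r(w)>r(x)$, then $d(w,x)>2D$.
\item[(c)] If $r(w)=r(x)$, then $\In(w)=\In(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dmax(x,w)>2D$. In (a) and (b), Lemma~\ref{lem:rank} bounds the distance
in the opposite direction by $2D$. In (c), if the two sets were different, neither
would contain the other, and Lemma~\ref{lem:rank} would bound both distances by
$2D$.
\end{proof}

A free vertex may still have such a path to or from a vertex that is not a pivot.
These vertices are few, and we can list them.

\begin{lemma}\label{lem:lists}
For every vertex $x$ we can compute two lists $K^-(x)$ and $K^+(x)$ of vertices of
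its color. Each $z\in K^-(x)$ carries a label in $[d(z,x),D]$, and each
$z\in K^+(x)$ carries a label in $[d(x,z),D]$. For every $z$ of the color of $x$,
with $w$ ranging over the pivots of that color:
\begin{enumerate}
\item[(a)] If $d(z,x)\le D$, and $d(w,x)>2D$ whenever $r(w)\ge r(z)$, then
$z\in K^-(x)$ with label $d(z,x)$.
\item[(b)] If $d(x,z)\le D$, and $d(x,w)>2D$ whenever $r(w)\le r(z)$, then
$z\in K^+(x)$ with label $d(x,z)$.
\end{enumerate}
For a good sample, all lists are small and are found in $\bigO(n|P|+mk\log n)$
time.
\end{lemma}
\begin{proof}
Fix a color $c$. For each $v\in V$, let $\rho(v)$ be the largest rank of a pivot
$w$ of color $c$ with $d(w,v)\le D$, or $-1$ if there is none. From each $z$ of
color $c$, run Dijkstra's algorithm up to distance $D$ in the subgraph induced by
$\{v\mid\rho(v)<r(z)\}$. The search is empty if $z$ is outside this set. When it
reaches a vertex $x$ of color $c$, add $z$ to $K^-(x)$, labeled with the distance
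found.

To prove (a), let $v$ lie on a shortest path from $z$ to $x$. A pivot $w$ of color
$c$ with $d(w,v)\le D$ has $d(w,x)\le2D$, and hence $r(w)<r(z)$. So
$\rho(v)<r(z)$, and the whole path is available to the search.

The vertices whose searches reach a given $v$ lie in the slice
\[
\{z\text{ of color }c\mid d(z,v)\le D,\ r(z)>\rho(v)\},
\]
which has no pivot by the definition of $\rho$. For a good sample the slice is
small. So the lists are small, and the edges at $v$ are scanned fewer than $k$
times. Membership in the subgraph is checked in constant time, and computing
$\rho$ takes $\bigO(n|P|+n)$ time.

For $K^+$, let $\rho'(v)$ be the smallest rank of a pivot $w$ of color $c$ with
$d(v,w)\le D$, or $\infty$ if there is none. Search backward from $z$ within
$\{v\mid\rho'(v)>r(z)\}$. The same argument applies with the edges and the order
of the ranks reversed.
\end{proof}

\ptitle{Local search}
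Define the \emph{region} of a cell $\{X,Y\}$ as
\[
Z=N(X)\cup N(Y)\cup\bigcup_{x\in X^\circ\cup Y^\circ}\bigl(K^+(x)\cup K^-(x)\bigr).
\]

\begin{lemma}\label{lem:region}
If $x\in X^\circ$ and $y\in Y^\circ$, then every path of length at most $D$ from
$x$ to $y$, or from $y$ to $x$, lies in $Z$.
\end{lemma}
\begin{proof}
The definition of $Z$ is symmetric in $X$ and $Y$, so consider a vertex $z$ on
such a path from $x$ to $y$. Then $d(x,z)\le D$ and $d(z,y)\le D$.

Suppose $z$ has the color of $x$. Every $w\in\In(z)$ has $d(w,y)\le2D$, so
$r(w)\le r(y)$ by Lemma~\ref{lem:free}(b). Hence $r(z)\le\hi(y)$. If
$r(z)\ge r(x)$, then $z\in N(Y)$, because $r(x)\ge\lo(y)$. If $r(z)<r(x)$, then
$z\in K^+(x)$ by Lemmas~\ref{lem:free}(a) and~\ref{lem:lists}(b).

Suppose $z$ has the color of $y$. Let $w$ be a pivot of the color of $x$ with
$r(w)<r(x)$. If $z\prec w$, then $d(x,w)\le2D$, contrary to
Lemma~\ref{lem:free}(a). So $w\in\In(z)$, and hence $r(z)\ge\lo(x)$. If
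$r(z)\le r(y)$, then $z\in N(X)$, because $r(y)\le\hi(x)$. If $r(z)>r(y)$, then
$z\in K^-(y)$ by Lemmas~\ref{lem:free}(b) and~\ref{lem:lists}(a).
\end{proof}

For $x\in X^\circ$, the subroutine $\textsc{Local}(x)$ runs Dijkstra's algorithm
from and to $x$ in $G[Z]$. If both distances exceed $D$ for some $y\in Y^\circ$,
then the pair is far by Lemma~\ref{lem:region}, and the test returns it. Otherwise
$x$ forms a safe pair with every $y\in Y^\circ$. For $y\in Y^\circ$,
$\textsc{Local}(y)$ is defined in the same way.

A call costs $\bigO(\mu(Z)\log n)$ time. For a good sample,
Proposition~\ref{prop:cells} and Lemma~\ref{lem:lists} give
\begin{equation}\label{eq:mass}
\sum_{\text{cells}}\mu(Z)\le9\mu(V)+6ns=\bigO(mk).
\end{equation}
We can therefore afford $\bigO(k)$ calls per cell, which is enough when one of the
blocks is a gap.

\subsection{Cells with two full blocks}\label{sec:full}

Now let $X$ and $Y$ be full, with $X^\circ$ and $Y^\circ$ nonempty. Both may be
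large. Fix pivots $\alpha_0\in X$ and $\beta_0\in Y$, naming the blocks so that
$\alpha_0\prec\beta_0$; here $X$ may have either color. Let $L$ be the set of
pivots of the color of $X$ with rank at most $r(\alpha_0)$. Let $R$ be the set of
pivots of the color of $Y$ with rank at least $r(\beta_0)$.

\begin{lemma}\label{lem:orient}
Every $\alpha\in L$ precedes every $b\in Y^\circ$, and every $a\in X^\circ$
precedes every $\beta\in R$.
\end{lemma}
\begin{proof}
Take $a\in X^\circ$ and $b\in Y^\circ$. By Lemma~\ref{lem:free}(c),
$\In(\alpha)=\In(a)$ for all pivots $\alpha\in X$, and $\In(\beta)=\In(b)$ for all
pivots $\beta\in Y$. For a pivot $\alpha\in X$ we have
$\beta_0\notin\In(\alpha_0)=\In(\alpha)$, so $\alpha\in\In(\beta_0)=\In(b)$. For a
pivot $\beta\in Y$ we have $\alpha_0\in\In(\beta_0)=\In(\beta)$, so
$\beta\notin\In(\alpha_0)=\In(a)$.

If $\alpha\in L\setminus X$, choose $w\in\In(\alpha_0)\setminus\In(\alpha)$. Were
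$b\prec\alpha$, we would have $b\prec\alpha\prec w\prec\alpha_0\prec b$, and $w$
would cover $b$. If $\beta\in R\setminus Y$, choose
$w\in\In(\beta)\setminus\In(\beta_0)$. Were $\beta\prec a$, we would have
$a\prec\beta_0\prec w\prec\beta\prec a$, and $w$ would cover $a$.
\end{proof}

Define
\[
X'=\{a\in X^\circ\mid d(a,\alpha)>2D\text{ for all }\alpha\in L\},\qquad
Y'=\{b\in Y^\circ\mid d(\beta,b)>2D\text{ for all }\beta\in R\}.
\]
By Lemma~\ref{lem:orient}, every pair of $X^\circ\times Y^\circ$ outside
$X'\times Y'$ is safe.

\ptitle{Gates}
A \emph{gate} of $a\in X'$ is a vertex $z$ of the color of $Y$ that has an incoming
edge $uz$ with $u\in K^+(a)$, where the label of $u$ plus the weight of $uz$ is at
most $D$. Let $\Gamma(a)$ be the set of gates of $a$. For a good sample,
$|\Gamma(a)|<s$.

\begin{lemma}\label{lem:gate}
Let $a\in X'$ and $b\in Y'$.
\begin{enumerate}
\item[(a)] Every $\alpha\in L$ precedes every $z\in\Gamma(a)$.
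\item[(b)] If $d(a,b)\le D$, then $\Gamma(a)\cap K^-(b)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
A gate $z$ has $d(a,z)\le D$. So $z\prec\alpha$ would give $d(a,\alpha)\le2D$,
contrary to $a\in X'$. This proves (a).

For (b), take a shortest path from $a$ to $b$. Let $z$ be its first vertex of the
color of $b$, and let $u$ be the vertex before $z$. Every $\beta\in\In(u)$ has
$d(\beta,b)\le2D$, so $\beta\notin R$. Hence $r(u)\le\lo(b)\le r(a)$. All pivots of
the color of $a$ with rank at most $r(u)$ are thus in $L$. As $a\in X'$,
Lemma~\ref{lem:lists}(b) puts $u$ in $K^+(a)$ with label $d(a,u)$. Therefore
$z\in\Gamma(a)$.

By (a), $r(z)\ge|L|=\hi(a)\ge r(b)$. All pivots of the color of $b$ with rank at
least $r(z)$ are thus in $R$. As $b\in Y'$, Lemma~\ref{lem:lists}(a) puts $z$ in
$K^-(b)$.
\end{proof}

\ptitle{Reversals}
According to Lemma~\ref{lem:orient}, the pivots see the cell as directed from $X$
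to $Y$. One pair that points the other way is enough to finish it. A
\emph{reversal} is a pair $z\prec a$ such that $a\in X^\circ$, the vertex $z$ has
been probed, and every pivot of $X$ precedes $z$. Given a reversal, the subroutine
$\textsc{Finish}(z,a)$ probes $a$. It then calls $\textsc{Local}$ on every
$x\in X^\circ$ with $z\prec x$, and on every $y\in Y^\circ$ with $y\prec a$.

\begin{lemma}\label{lem:finish}
If $\textsc{Finish}(z,a)$ finds no far pair, then all pairs in
$X^\circ\times Y^\circ$ are safe. For a good sample it calls $\textsc{Local}$ fewer
than $2k$ times.
\end{lemma}
\begin{proof}
If $\textsc{Local}$ is called on neither $x\in X^\circ$ nor $y\in Y^\circ$, then
$x\prec z\prec a\prec y$, and $d(x,y)\le3D$ by~\eqref{eq:probe}. The slice
$\{x\in X\mid z\prec x\}$ has no pivot by the definition of a reversal. The slice
$\{y\in Y\mid y\prec a\}$ has no pivot by Lemma~\ref{lem:orient}. For a good sample
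both are small.
\end{proof}

Algorithm~\ref{alg:resolve} keeps a set $A\subseteq Y'$ of vertices that are not
yet dealt with. We write $A_z=\{b\in A\mid z\in K^-(b)\}$, always with respect to
the current $A$. If $A_z$ is large, probing $z$ makes enough progress to pay for
itself. Once every gate has $|A_z|<k$, we can enumerate the pairs joined by a gate.

\begin{algorithm}[ht]
\caption{$\textsc{Resolve}(X,Y)$, checks a cell with two full blocks.}
\label{alg:resolve}
\begin{algorithmic}[1]
\Require full blocks $X,Y$ forming a cell, named so that $\alpha_0\prec\beta_0$.
\State Compute $X'$, $Y'$ and the gates, and set $A\gets Y'$.
\ForAll{$z\in\bigcup_{a\in X'}\Gamma(a)$}
  \If{$|A_z|\ge k$}
    \State Probe $z$.
    \If{$z\prec a$ for some $a\in X'$}
      \State Call $\textsc{Finish}(z,a)$ and \textbf{return}.\label{line:first}
    \EndIf
    \State $A\gets A\setminus A_z$.\label{line:remove}
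  \EndIf
\EndFor
\ForAll{$a\in X'$}
  \If{some $b\in A$ lies outside $\bigcup_{z\in\Gamma(a)}A_z$}
    \State Probe $b$, call $\textsc{Finish}(b,a)$ and \textbf{return}.\label{line:second}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:resolve}
If $\textsc{Resolve}(X,Y)$ finds no far pair, then all pairs in
$X^\circ\times Y^\circ$ are safe. For a good sample it uses at most $|Y|/k+2$
probes, fewer than $2k$ calls to $\textsc{Local}$, and
$\bigO((|X|+|Y|)(|P|+sk))$ further time.
\end{prop}
\begin{proof}
The pair in line~\ref{line:first} is a reversal by Lemma~\ref{lem:gate}(a). In
line~\ref{line:second}, Lemma~\ref{lem:gate}(b) gives $d(a,b)>D$. If probing $b$
does not stop the test, then $d(b,a)\le D$. So $b\prec a$, and this is a reversal
by Lemma~\ref{lem:orient}. In both cases Lemma~\ref{lem:finish} applies.

Suppose $\textsc{Finish}$ is never called, and let $a\in X'$ and $b\in Y'$. If $b$
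was removed in line~\ref{line:remove}, then $a\prec z$ for a probed $z\in K^-(b)$.
Otherwise the second loop found some $z\in\Gamma(a)\cap K^-(b)$. Either way,
$d(a,b)\le d(a,z)+d(z,b)\le2D$. The pairs outside $X'\times Y'$ are already known
to be safe.

Now assume a good sample. Apart from at most two probes at the very end, each probe
removes at least $k$ vertices from $A$, and $\textsc{Finish}$ is called at most
once. Computing $X'$, $Y'$ and the gates takes $\bigO(|P|+s)$ time per vertex. We
obtain the sets $A_z$ by inverting the lists $K^-(b)$, whose total length is at
most $k|Y|$. Removed vertices are deleted from $A_z$ when the first loop reaches
$z$, and again after that loop. At that point every gate has $|A_z|<k$, since $A$
only shrinks. For each $a$, the second loop thus forms the union in $\bigO(sk)$
time and compares its size with $|A|$. A missing $b$ is looked for at most once, in
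$\bigO(|Y|)$ time.
\end{proof}

\subsection{The complete algorithm}\label{sec:alg}

Algorithm~\ref{alg:bar} gives the test, which we call \textsc{BAR} for
ball-and-rank. It stops as soon as a probe or a call to \textsc{Local} finds a far
pair.

\begin{algorithm}[ht]
\caption{$\textsc{BAR}(G,D)$, returns a far pair or certifies $\Delta\le3D$.}
\label{alg:bar}
\begin{algorithmic}[1]
\Require two-colored digraph $G$ and integer $D\ge0$.
\State Sample the pivots and probe them.
\State Compute the ranks, the cells, the free vertices, the lists and the regions.
\ForAll{cells $\{X,Y\}$ with $X^\circ\ne\emptyset$ and $Y^\circ\ne\emptyset$}
  \If{one of the blocks, say $X$, is a gap}
    \State Call $\textsc{Local}(x)$ for every $x\in X^\circ$.
  \Else
    \State Call $\textsc{Resolve}(X,Y)$.
  \EndIf
\EndFor
\State Accept.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:test}
For every choice of pivots, $\textsc{BAR}(G,D)$ is a correct test.
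\end{theorem}
\begin{proof}
A pair returned by a probe is far by definition, and one returned by
\textsc{Local} is far by Lemma~\ref{lem:region}. Suppose the algorithm accepts.
Then in every cell all pairs of $X^\circ\times Y^\circ$ are safe, by the calls to
\textsc{Local} or by Proposition~\ref{prop:resolve}. By
Corollary~\ref{cor:cells}, all red--blue pairs are safe.
\end{proof}

\ptitle{Time complexity of Algorithm~\ref{alg:bar}}
Assume a good sample. To find the cells, we record for each vertex its own block
and the at most three blocks whose windows contain it, and sort the records.
Together with the ranks, free vertices, lists and regions, this takes
$\bigO(n|P|+mk\log n)$ time.

By Proposition~\ref{prop:cells}, there are $\bigO(|P|+1)$ cells, and the values
$|X|+|Y|$ sum to at most $3n$. So there are $\bigO(|P|+n/k)$ probes in total, which
take $\bigO(mn^{2/3}\log^2n)$ time. Each cell makes fewer than $2k$ calls to
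\textsc{Local}, and by~\eqref{eq:mass} all calls take $\bigO(mk^2\log n)$ time. The
remaining work in \textsc{Resolve} is $\bigO(n|P|+nsk)=\bigO(n|P|+mk^2)$. Since
$k^2=n^{2/3}$, the total is $\bigO(mn^{2/3}\log^2n)$.

If a run exceeds this bound, we abort it and draw new pivots. By
Lemma~\ref{lem:good}, the expected number of runs is at most two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the test with $D=nW$. A far pair at this threshold has infinite min-distance
and is optimal. If the test accepts, we keep integers $D_1<D_2$ such that we hold a
red--blue pair with min-distance greater than $D_1$, and the test has accepted
$D_2$. Initially $D_1=-1$ with an arbitrary pair, and $D_2=nW$. Testing the
midpoint preserves this invariant, whether or not the answers are monotone in $D$.
After $\bigO(\log(nW))$ tests we have $D_2=D_1+1$. Distances are integers, so our
pair has min-distance at least $D_2$, while $\Delta\le3D_2$.
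\end{proof}

\ptitle{More colors}
Suppose there are $q\ge2$ colors and we seek the farthest pair with different
colors. Number the colors in binary. Each bit on which they do not all agree
defines a BMD instance, and two vertices have different colors exactly when they
form a red--blue pair in one of these instances. So $\lceil\log_2q\rceil$
applications of Theorem~\ref{thm:main} give a $3$-approximation for this problem
as well.

\section{Concluding remarks}\label{sec:concl}

We gave a $3$-approximation for BMD in general weighted digraphs that runs in
$\tilde\bigO(mn^{2/3})$ expected time for polynomially bounded weights. By
Proposition~\ref{prop:hard}, no truly subquadratic algorithm has a smaller constant
ratio unless SETH fails.

Two questions remain. For unweighted digraphs the best ratio is now known to lie
between $5/2$ and $3$, and we have not determined it. We also do not know whether
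ratio $3$ can be reached in $\tilde\bigO(m\sqrt n)$ time. Our exponent comes from
balancing about $n/k$ probes against the $mk^2$ work inside the cells.

\begin{thebibliography}{99}
\bibitem{AVW} A. Abboud, V. Vassilevska Williams, and J. Wang. Approximation and
fixed parameter subquadratic algorithms for radius and diameter in sparse graphs.
SODA 2016. arXiv:1506.01799.
\bibitem{BRSVW} A. Backurs, L. Roditty, G. Segal, V. Vassilevska Williams, and
N. Wein. Towards tight approximation bounds for graph diameter and eccentricities.
STOC 2018. arXiv:1808.08494.
\bibitem{BKV} A. Berger, J. Kaufmann, and V. Vassilevska Williams. Approximating
min-diameter: standard and bichromatic. ESA 2023. arXiv:2308.08674.
\bibitem{CZ} S. Chechik and T. Zhang. Constant approximation of min-distances in
near-linear time. FOCS 2022.
\bibitem{DK} M. Dalirrooyfard and J. Kaufmann. Approximation algorithms for
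min-distance problems in DAGs. ICALP 2021. arXiv:2106.02120.
\bibitem{DVVW} M. Dalirrooyfard, V. Vassilevska Williams, N. Vyas, and N. Wein.
Tight approximation algorithms for bichromatic graph diameter and related
problems. ICALP 2019. arXiv:1904.11601.
\bibitem{D19} M. Dalirrooyfard, V. Vassilevska Williams, N. Vyas, N. Wein, Y. Xu,
and Y. Yu. Approximation algorithms for min-distance problems. ICALP 2019.
arXiv:1904.11606.
\bibitem{K26} Y. Kirkpatrick. Improved approximation of min-distances in
near-linear time. arXiv:2607.09588, 2026.
\bibitem{KAT} I. Kumpulainen, F. Adriaens, and N. Tatti. Max-min diversification
with asymmetric distances. KDD 2024. arXiv:2502.02530.
\bibitem{RV} L. Roditty and V. Vassilevska Williams. Fast approximation algorithms
for the diameter and radius of sparse graphs. STOC 2013.
\bibitem{TZ} M. Thorup and U. Zwick. Approximate distance oracles. Journal of the
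ACM 52(1):1--24, 2005.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:sym}}
Let $M$ be the min-distance of the best pair containing $\alpha$ or $\beta$. For
red $a$ and blue $b$, consider the sequence $a,\beta,\alpha,b$. Each of its three
consecutive pairs has min-distance at most $M$. For at least two of them, the
shorter direction points the same way along the sequence. Traversing the sequence
that way costs at most $2M+(1+\epsilon)M$. Hence $\Delta\le(3+\epsilon)M$. \qed

\subsection{Proof of Lemma~\ref{lem:good}}
The expected number of pivots is at most $6\mu(V)\ln n/s=18n^{2/3}\ln n$. By
Markov's inequality, the bound on $|P|$ fails with probability at most $1/3$.

Fix a color $c$ and condition on the pivots of the other color. This fixes the
ranks of all vertices of color $c$, and hence all slices of color $c$. Ranks lie in
$\{0,\ldots,n-1\}$, so there are at most $n^2(4n+1)\le5n^3$ such slices. The pivots
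of color $c$ are independent of the conditioning. A slice $S$ with $\mu(S)\ge s$
either contains a vertex chosen with probability one, or contains no pivot with
probability at most
\[
\exp(-6\mu(S)\ln n/s)\le n^{-6}.
\]
Summing over the slices and the two colors, the condition on slices fails with
probability at most $10n^{-3}\le1/6$, as $n\ge4$. The total failure probability is
at most $1/2$. \qed

\end{document}
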